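\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{crllr}{Corollary}[section]
\newtheorem{prpstn}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Sharp thresholds for asymptotically small dissipation]{Sharp damping thresholds for non-convex second order gradient systems with asymptotically small dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34D05, 37N40, 32B20}
\keywords{Vanishing damping, averaged gradient system, Nesterov flow, analytic potential, Lipschitz stratification, adiabatic invariant}

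\begin{abstract}
We study the bounded solutions in $\R^n$ of
$$\ddot x(t)+a(t)\dot x(t)+\nabla G(x(t))=0,\quad t\ge0,\leqno(\cS)$$
for a non increasing damping $a$ and a potential $G$ that need not be convex. If $G$ is real analytic and $\limsup_{t\to\infty}(1/a)'<1/2$, every bounded solution has finite length and converges to a critical point. This covers $a(t)=c(t+1)^{-\gamma}$ for all $\gamma\in[0,1)$ and $a(t)=c/(t+1)$ for all $c>2$, in particular Nesterov's value $c=3$. For every $c\le2$, some polynomial potential has a bounded solution with no limit. For Morse potentials the exact condition is $c\ge1$, which answers a question of Cabot, Engler and Gadat.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equation
$$\ddot x(t)+a(t)\dot x(t)+\nabla G(x(t))=0,\quad t\ge0,\leqno(\cS)$$
in $\R^n$, with a positive non increasing damping $a$ and a potential $G$ whose gradient is locally Lipschitz. The problem is to decide how fast $a$ may tend to zero if every bounded solution is to have a limit. It has come up in three settings.\\

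{\em Averaged gradient system.}\, The damping $a(t)=1/t$ appears when the gradient in the steepest descent flow is replaced by its time average. This was one motivation for the work of Cabot, Engler and Gadat \cite{CEG}. Suppose that $a(t)\ge c/(t+1)$ for some $c>0$, and that $G$ is coercive with finitely many critical points, at distinct levels. They proved that the Ces\`aro means of each solution converge. For $n=1$ and nondegenerate critical points, they proved that the solution itself converges, and that its limit is a local minimum for an open dense set of data \cite[Theorems 6.1 and 6.2]{CEG}. For $n\ge2$ they singled out convergence as the main open question, since a solution might keep leaving a saddle point and coming back to it.\\

{\em Heavy ball with an analytic potential.}\, For constant $a$, Haraux and Jendoubi \cite{HJ1} deduced convergence from the \L ojasiewicz inequality; see also \cite{BBJ}. In \cite{HJ2} they allowed $a(t)\ge c(1+t)^{-\gamma}$, without monotonicity, provided that $\gamma$ is small in terms of the \L ojasiewicz exponent and that every critical point is a global minimum. Balti \cite{Bal} extended this to nonlinear damping with a source term. These results do not reach $a(t)=c/t$.\\

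{\em Nesterov's flow.}\, Su, Boyd and Cand\`es \cite{SBC} identified the case $a(t)=3/t$ as the continuous limit of Nesterov's method. Let $a(t)=c/t$. For convex $G$ with a minimum, trajectories converge when $c>3$ \cite{ACPR,May} and when $c=3$ \cite{JR,BFN}; rates under growth conditions are given in \cite{ADR}. For each $c<3$, Morteza \cite{Mor} found a convex $C^1$ potential with an unbounded trajectory, the gradient being Lipschitz when $c\le2$. Ryu \cite{Ryu} found a convex $C^1$ potential for which a trajectory with $c=3$ has infinite length. For non-convex $G$, it is stated in \cite[Section 2.2]{BBHS} that solutions starting at rest approach the set of critical points. We do not use that statement; Theorem \ref{th.morse_ex} shows that a conclusion of this kind can fail when $c<1$.\\

We determine the exact thresholds in the two standard non-convex classes. Let $a(t)=c/(t+1)$ with $c>0$.
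\begin{itemize}
\item All bounded solutions converge, for every real analytic potential, {\em if and only if $c>2$}. They then have finite length (Theorems \ref{th.main} and \ref{th.poly_ex}).
\item All bounded solutions converge, for every Morse potential of class $C^3$, {\em if and only if $c\ge1$} (Theorems \ref{th.morse} and \ref{th.morse_ex}). For such $c$ and coercive $G$, the limit is a local minimum for an open dense set of data of full measure (Theorem \ref{th.generic}).
\end{itemize}
The first convergence result holds for subanalytic potentials and whenever $\dot a+Ka^2\ge0$ with $K<1/2$. In particular it holds for $a(t)=c(t+1)^{-\gamma}$ with any $\gamma\in[0,1)$, whatever the \L ojasiewicz exponent and the nature of the critical points.

The energy estimates of \cite[Section 3]{CEG} come from the virial quantity $\langle\dot x,V(x)\rangle$ with $V(x)=\theta(x-z)$, under the convexity-like hypothesis $\langle\nabla G,V\rangle\ge G-G(z)$. Our main step shows that for every subanalytic potential, at each small energy, there is a vector field which satisfies this inequality and $DV\le\frac12$, up to small errors. The constant $\frac12$ is that of a quadratic potential, and it produces the threshold $c=2$. The construction combines differentiation along arcs, as in the inequality of Bochnak and \L ojasiewicz \cite{BL}, with Lipschitz stratifications \cite{Mos,P1,P2} and the finiteness principle of Fefferman and Shvartsman \cite{FS}. The counterexamples use two classical effects: scattering along a loop homoclinic to a saddle-center \cite{Ler,MHO}, and the jump of an adiabatic invariant at a zero of the frequency (see \cite{AKN} for adiabatic invariants). A slow variable pushed by a transverse oscillation also appears in \cite{Mor}.\\

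{\em Outline of the paper.}\, Section \ref{se.facts} lists the results that we quote. Section \ref{se.energy} constructs the vector field, and Section \ref{se.conv} deduces convergence. Morse potentials are treated in Section \ref{se.morse}, and the counterexamples in Section \ref{se.ex}. The appendix records some explicit solutions.

\section{General Facts}\label{se.facts}
Throughout, $G:\R^n\to\R$ is of class $C^1$ with locally Lipschitz gradient, and $a:\R_+\to(0,\infty)$ is continuous and non increasing. The energy $\cE=\frac12|\dot x|^2+G(x)$ of a solution satisfies
\begin{equation}\label{eq.energy}
\dot\cE=-a|\dot x|^2.
\end{equation}
If $x$ is bounded, so are $\dot x$ and $\ddot x$, and $\cE$ decreases to a finite limit $\cE_\infty$. If moreover $\dot x\to0$, integration of $(\cS)$ over $[t,t+1]$ shows that $\nabla G(x(t))\to0$. The letter $C$ denotes constants that may change from line to line.

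We call $G$ {\em subanalytic} if its graph is subanalytic. Real analytic and semialgebraic potentials are examples. The restrictions of such a $G$ and of $\nabla G$ to a ball, as well as all compact subanalytic sets, are definable in the o-minimal structure $\R_{\rm an}$. We use the following properties of definable sets \cite{DM}.
\begin{itemize}
\item They are stable under first order definitions, and definable families of nonempty sets have definable selections.
\item The number of connected components is bounded in a definable family.
\item A bounded definable map $f:(0,E_1)\to\R^d$ either vanishes near $0$, or satisfies, as $E\to0$,
\begin{equation}\label{eq.puiseux}
f(E)=E^b(w+o(1)),\qquad Ef'(E)=E^b(bw+o(1)),
\end{equation}
with $w\ne0$ and $b\ge0$. We call $b$ the order of $f$, and put $b=\infty$ in the first case.
\end{itemize}

\begin{prpstn}[Parusi\'nski]\label{pr.strat}
Let $X\subset\R^d$ be a compact subanalytic set of dimension $n$, with finitely many given compact subanalytic subsets. There are compact subanalytic sets $\emptyset\ne X^0\subset\dots\subset X^n=X$ and a constant $C$ with the following properties.

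(i) Each $X^j\setminus X^{j-1}$ is empty or a submanifold of dimension $j$ (with $X^{-1}=\emptyset$). Its connected components are called strata, and each of the given subsets is a union of strata.

(ii) If $j\ge1$, $z\in X^j\setminus X^{j-1}$ and $u\in T_zX^j$ is a unit vector, there is a vector field $e$ on $X$, tangent to the strata, with $e(z)=u$ and $\Lip e\le C/\dist(z,X^{j-1})$.
\end{prpstn}
Here one takes a Lipschitz stratification compatible with the given subsets and with one point \cite{P2}; see also \cite{NV}. For (ii), the extension property \cite[Proposition 1.5]{P1} is applied on $X^j,\dots,X^n$ in turn, starting from the field equal to $0$ on $X^{j-1}$ and to $u$ at $z$.

\begin{prpstn}[Fefferman and Shvartsman \cite{FS}]\label{pr.FS}
Let $F$ assign a nonempty compact convex subset of $\R^n$ to each point of a metric space. If the restriction of $F$ to every set of at most $2^n$ points has an $L$-Lipschitz selection, then $F$ has a $\gamma L$-Lipschitz selection, where $\gamma$ depends only on $n$.
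\end{prpstn}

\section{Case of a subanalytic potential. Energy estimates}\label{se.energy}
In this section $G$ is subanalytic, $B\subset\R^n$ is a closed ball, and $B_E=\{x\in B\,|\,G(x)\le E\}$.

\begin{thrm}\label{th.field}
For every $\eps>0$ there are $\theta,E_0>0$ with the following property. For $0<E<E_0$ there is a Lipschitz map $V:B_E\to\R^n$ such that $|V|\le E^\theta$ and, for all $x,y\in B_E$,
\begin{align}
\langle V(x)-V(y),x-y\rangle&\le(\tfrac12+\eps)|x-y|^2,\label{eq.V1}\\
\langle\nabla G(x),V(x)\rangle&\ge G(x)-\eps(E+|G(x)|).\label{eq.V2}
\end{align}
\end{thrm}

We first solve the problem on $N=2^n$ points. Proposition \ref{pr.FS} loses a constant factor, so we shall apply it only after subtracting an explicit field that leaves a small remainder.

\subsection{Finite configurations}
For an integer $m\ge1$ and $0<E<1$, set
$$r_k=E^{k/(2m)}\quad(1\le k\le m),\qquad\beta_E(r)=\frac1{2m}\#\{k\,|\,r<r_k\}.$$

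\begin{lmm}\label{le.finite}
For every $m$ there is $\theta_0>0$ such that, for all small $E$ and all $x_1,\dots,x_N\in B_E$, there are vectors $v_i$ with $|v_i|\le E^{\theta_0}$ and
\begin{align}
|v_i-v_j-\beta_E(|x_i-x_j|)(x_i-x_j)|&\le\tfrac1m|x_i-x_j|,\label{eq.f1}\\
\langle\nabla G(x_i),v_i\rangle&\ge G(x_i)-\tfrac1m(E+|G(x_i)|).\label{eq.f2}
\end{align}
\end{lmm}

\begin{proof}
Let $\rho(E)$ be the infimum of the $\rho\le1$ such that, for every configuration in $B_E$, (\ref{eq.f1}) and (\ref{eq.f2}) have a solution with all $|v_i|\le\rho$. Put $\rho(E)=1$ if there is no such $\rho$. This function is definable, so by (\ref{eq.puiseux}) it suffices to show that $\rho(E)\to0$. If not, there are $\rho>0$ and definable arcs $x_i(E)\in B_E$ for which there is no solution with $|v_i|\le\rho$, for all small $E$. We construct one.

Let $w_i=E\,dx_i/dE$, so that $w_i\to0$. We claim that
\begin{equation}\label{eq.arc}
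\langle\nabla G(x_i),w_i\rangle\ge G(x_i)-o(E+|G(x_i)|).
\end{equation}
The left side is $Eg'(E)$, where $g(E)=G(x_i(E))$. Let $b$ be the order of $g$. If $b>1$, both $g$ and $Eg'$ are $o(E)$. If $b=1$, then $Eg'=g+o(E)$. If $b<1$, the inequality $g\le E$ forces $g<0$, so that $bg\ge g$. This proves (\ref{eq.arc}).

Let $b_{ij}$ be the order of $x_i-x_j$. Call $i$ and $j$ equivalent if $b_{ij}>1/2$, choose a representative $i^*$ of the class of $i$, and put
$$\tilde v_i=w_{i^*}+\tfrac12(x_i-x_{i^*})=w_i+o(\sqrt E).$$
If $i$ and $j$ are equivalent, then $\tilde v_i-\tilde v_j=\frac12(x_i-x_j)$ and $\beta_E(|x_i-x_j|)=\frac12$ for small $E$. Otherwise $\sqrt E=O(|x_i-x_j|)$, so that
$$\tilde v_i-\tilde v_j=b_{ij}(x_i-x_j)+o(|x_i-x_j|),\qquad|\beta_E(|x_i-x_j|)-b_{ij}|\le\tfrac1{2m}.$$

Finally, let $L\ge1$ be a Lipschitz constant of $\nabla G$ on $B$, and let $p_E$ be the projection onto the closed ball of center $0$ and radius $\sqrt E$. Set
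$$v_i=\tilde v_i+\frac{p_E(\nabla G(x_i))}{4mL}.$$
Then $v_i\to0$, and (\ref{eq.f1}) holds for small $E$. Since $\langle\xi,p_E(\xi)\rangle\ge\sqrt E|\xi|-E$, the added term absorbs the error $o(\sqrt E)|\nabla G(x_i)|$ made in replacing $w_i$ by $\tilde v_i$, at a cost of at most $E/(4m)$. Thus (\ref{eq.f2}) follows from (\ref{eq.arc}), a contradiction.
\end{proof}

\subsection{A model field at each scale}
The next lemma gives fields $W_r$ of size $r$. At a given point and at most scales, $W_r$ differs from a dilation only in directions along which $G$ changes very little.

\begin{lmm}\label{le.scale}
There are positive constants $C,N_0,\eta_0$, smooth fields $W_r:\R^n\to\R^n$ for $0<r\le1$, and sets $\Lambda(x)\subset\R_+$ with at most $N_0$ elements for $x\in B$, such that:

(i) $|W_r|\le Cr$, $|DW_r|\le C$, $|D^2W_r|\le C/r$ and $\langle DW_r\,v,v\rangle\le|v|^2$.

(ii) If $x\in B$, $0<\eta\le\eta_0$ and $[\eta r,r/\eta]\cap\Lambda(x)=\emptyset$, there is a matrix valued map $\Pi$ on $\{y\in B\,|\,|y-x|\le\eta r\}$ with
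$$|\Pi(x)+DW_r(x)-I|\le C\eta,\qquad\Lip\Pi\le\frac{C\eta}r,\qquad|\Pi(y)^{\top}\nabla G(y)|\le\frac{C\eta}r|G(y)|.$$
\end{lmm}

\begin{proof}
Write $\bar y=(y,0)$ and $\hat y=(y,G(y))$, and let $\pi:\R^{n+1}\to\R^n$ forget the last coordinate. Let $X$ be the union of $B\times\{0\}$ and of the graph of $G$ over $B$. Apply Proposition \ref{pr.strat} to $X$ and these two subsets.

A field $e$ tangent to the strata has last coordinate $0$ at $\bar y$, and last coordinate $\langle\nabla G(y),\pi e(\hat y)\rangle$ at $\hat y$. Hence
\begin{equation}\label{eq.tangent}
|\langle\nabla G(y),\pi e(\hat y)\rangle|\le|G(y)|\Lip e,\qquad y\in B.
\end{equation}

For $y\in\R^n$, put $d_j(y)=\dist(\bar y,X^j)$ for $0\le j\le n$ and $d_{n+1}(y)=0$. Define
$$\phi_r(y)=\min_{0\le j\le n+1}\left(\tfrac12d_j(y)^2+jr^2\right),\qquad W_r=\nabla(\phi_r*\varrho_r),$$
where $\varrho_r(y)=r^{-n}\varrho(y/r)$ and $\varrho$ is a nonnegative mollifier supported in the unit ball. We have $0\le\phi_r\le(n+1)r^2$. Also, $\phi_r(y)-\frac12|y|^2$ is concave, being an infimum of concave functions. This gives (i).

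Fix $x\in B$. For each $j\le n$ choose a point $z_j\in X^j$ nearest to $\bar x$. When $z_j\notin X^{j-1}$, let $T_j=T_{z_j}X^j$, and let $Z_j$ be the set of isolated points of $X^j\cap(\bar x+T_j^\perp)$. The cardinality of $Z_j$ is bounded independently of $x$. Let $\Lambda(x)$ consist of $|G(x)|$, the numbers $d_j(x)$, and the numbers $|z-\bar x|$ for $z$ in the sets $Z_j$.

Let $r$ and $\eta$ be as in (ii). If $|G(x)|>r/\eta$, then $|G(y)|\ge r/(2\eta)$ for the points $y$ under consideration, and the constant map $\Pi=I-DW_r(x)$ has the required properties.

Assume then that $|G(x)|<\eta r$. Since $d_n(x)=0$, there is a least $j$ with $d_j(x)<\eta r$, and $d_i(x)>r/\eta$ for $i<j$. Consequently
\begin{equation}\label{eq.phi}
\phi_r(y)=\tfrac12d_j(y)^2+jr^2\qquad\text{for }|y-x|\le r.
\end{equation}
Moreover $\dist(z_j,X^{j-1})\ge r/(2\eta)$. So an orthonormal basis $u_1,\dots,u_j$ of $T_j$ extends to fields $e_1,\dots,e_j$ tangent to the strata, with $\Lip e_l\le C\eta/r$. (For $j=0$ there are no fields.)

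In the open ball of center $\bar x$ and radius $10r$, the set $X^j$ is a relatively closed $j$-dimensional submanifold. Its tangent spaces are spanned by the vectors $e_l=u_l+O(\eta)$. The orthogonal projection of this submanifold to $\bar x+T_j$ is therefore a local diffeomorphism. Moreover, if $z\in X^j$ and $|z-\bar x|\le3r$, any segment from the projection of $z$ to a point of $\bar x+T_j$ within $3r$ of $\bar x$ lifts to a path in $X^j$ starting at $z$. Along this path the $T_j^\perp$ component changes by $O(\eta r)$. We use this twice.

First, lift the segment that ends at $\bar x$. The lift ends at a point $z'\in Z_j$ with $|z'-\bar x|\le4r$. By the choice of $r$ we must have $|z'-\bar x|<\eta r$. Hence every such $z$ is within $O(\eta r)$ of $\bar x+T_j$. Second, lifts starting at $z_j$ show that every point of $\bar x+T_j$ within $3r$ of $\bar x$ is within $O(\eta r)$ of $X^j$. Together these give
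$$d_j(y)=\dist(\bar y,\bar x+T_j)+O(\eta r)\qquad\text{for }|y-x|\le r.$$
Insert this in (\ref{eq.phi}) and convolve with $D^2\varrho_r$. We obtain
$$DW_r(x)\,v=v-\sum_l\langle\pi u_l,v\rangle\,\pi u_l+O(\eta|v|).$$
Now define $\Pi(y)v=\sum_l\langle\pi u_l,v\rangle\,\pi e_l(\hat y)$. The first estimate in (ii) holds because $|\hat x-z_j|\le2\eta r$. The second holds because $y\mapsto\hat y$ is Lipschitz, and the third follows from (\ref{eq.tangent}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.field}]
In this proof $C$ depends only on $G$ and $B$. Fix $m$, let $E$ be small in terms of $m$, and set
$$\eta=E^{1/(5m)},\qquad V_0=\frac1{2m}\sum_{k=1}^mW_{r_k}.$$
The intervals $[\eta r_k,r_k/\eta]$ are disjoint, and $\langle DV_0\,v,v\rangle\le\frac12|v|^2$ on $\R^n$.

Take $x_1,\dots,x_N\in B_E$, and vectors $v_i$ as in Lemma \ref{le.finite}. Call $k$ {\em regular} if $[\eta r_k,r_k/\eta]$ contains no distance $|x_i-x_j|$ and meets no $\Lambda(x_i)$. At most $N^2+NN_0$ values of $k$ are not regular; for these put $u_i^k=0$.

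For regular $k$, the relation $|x_i-x_j|<r_k$ is an equivalence relation, whose classes have diameter less than $\eta r_k$. Choose a representative $i^*$ of the class of $i$. Let $\Pi$ be the map given by Lemma \ref{le.scale} at the point $x_{i^*}$ and the scale $r_k$, and put $u_i^k=\Pi(x_i)(x_i-x_{i^*})$. For all $k$ we then have
\begin{equation}\label{eq.u}
|u_i^k|\le C\eta r_k,\qquad|\langle\nabla G(x_i),u_i^k\rangle|\le C\eta^2|G(x_i)|.
\end{equation}
Consider
$$R_{ij}^k={\bf1}_{\{|x_i-x_j|<r_k\}}(x_i-x_j)-(u_i^k-u_j^k)-(W_{r_k}(x_i)-W_{r_k}(x_j)).$$
If $k$ is not regular, $|R^k_{ij}|\le C|x_i-x_j|$. If $k$ is regular, we claim that $|R^k_{ij}|\le C\eta|x_i-x_j|$. For $i$ and $j$ in different classes, all the terms are $O(r_k)$, and $r_k<\eta|x_i-x_j|$. For $i$ and $j$ in the same class, Lemma \ref{le.scale} gives
\begin{align*}
u_i^k-u_j^k&=\Pi(x_i)(x_i-x_j)+(\Pi(x_i)-\Pi(x_j))(x_j-x_{i^*})\\
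&=(I-DW_{r_k}(x_{i^*}))(x_i-x_j)+O(\eta|x_i-x_j|),\\
W_{r_k}(x_i)-W_{r_k}(x_j)&=DW_{r_k}(x_{i^*})(x_i-x_j)+O(\eta|x_i-x_j|).
\end{align*}
This proves the claim.

Set $\tilde v_i=v_i-\frac1{2m}\sum_ku_i^k$. Summing the bounds on $R_{ij}^k$ and using (\ref{eq.f1}), we find that $x_i\mapsto\tilde v_i-V_0(x_i)$ is $(C/m)$-Lipschitz. Fix $0<\theta<\min(\theta_0,1/(2m))$. By (\ref{eq.f2}) and (\ref{eq.u}), $\tilde v_i\in F(x_i)$ for small $E$, where
$$F(x)=\left\{v\,\big|\,|v|\le E^\theta,\ \langle\nabla G(x),v\rangle\ge G(x)-\tfrac2m(E+|G(x)|)\right\}.$$
Proposition \ref{pr.FS}, applied to $F-V_0$ on $B_E$, gives a selection $V$ of $F$ such that $V-V_0$ is $(C/m)$-Lipschitz. For $m$ large, $V$ satisfies (\ref{eq.V1}) and (\ref{eq.V2}).
\end{proof}

\subsection{A lower bound for the mean kinetic energy}
\begin{prpstn}\label{pr.kinetic}
Let $x$ be a bounded solution of $(\cS)$, with $\cE>0$ and $\cE_\infty=0$. For each $\eps\in(0,\frac12)$ there is $\theta>0$ such that, for all large $s$ and all $h>0$, the mean $Q=\frac1h\int_s^{s+h}|\dot x|^2dt$ satisfies
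\begin{equation}\label{eq.kinetic}
\cE(s+h)-3\eps\cE(s)\le(1+2\eps)Q+\cE(s)^\theta\left(\frac1{\eps h}+a(s)\right)\sqrt Q.
\end{equation}
\end{prpstn}

\begin{proof}
Let $B$ contain the trajectory, and let $V$ be given by Theorem \ref{th.field} for $E=\cE(s)$. For $t\ge s$ we have $x(t)\in B_E$. The function $p=\langle\dot x,V(x)\rangle$ is Lipschitz, and $|p|\le E^\theta|\dot x|$. We have $G(x)=\cE-\frac12|\dot x|^2$, hence $|G(x)|\le E+\frac12|\dot x|^2$. So (\ref{eq.V1}) and (\ref{eq.V2}) give, for almost every $t\in[s,s+h]$,
$$\dot p+ap\le(\tfrac12+\eps)|\dot x|^2-G(x)+\eps(E+|G(x)|)\le(1+2\eps)|\dot x|^2-\cE(s+h)+2\eps E.$$
Let $\chi$ vanish at $s$ and $s+h$, equal $1$ on $[s+\eps h,s+h-\eps h]$, and be affine on the two remaining intervals. Multiply by $\chi$ and integrate the term $\chi\dot p$ by parts. Since $\int\chi=(1-\eps)h$, $|\dot\chi|\le1/(\eps h)$ and $\int_s^{s+h}|\dot x|\le h\sqrt Q$, we obtain (\ref{eq.kinetic}).
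\end{proof}

\section{Convergence of the trajectory. Subanalytic case}\label{se.conv}
We now state the main result. Its hypothesis on $a$ is the one used for convex-like potentials in \cite[Proposition 3.6(ii)]{CEG}, and says that $(1/a)'\le K$.

\begin{thrm}\label{th.main}
Let $G$ be subanalytic, for instance real analytic. Assume that $a$ is differentiable and that, for some $K>0$, $\dot a(t)+Ka(t)^2\ge0$ for all large $t$. Let $x$ be a bounded solution of $(\cS)$.

(i) If $K<1/2$, then $x$ has finite length and converges to a critical point $x_\infty$ of $G$. Moreover, with $\Phi(t)=\int_0^tds/a(s)$, there is $\sigma\in(0,\frac12)$ such that
$$\cE(t)-G(x_\infty)=O\big(\Phi(t)^{-\frac1{1-2\sigma}}\big),\qquad\int_t^\infty|\dot x(s)|\,ds=O\big(\Phi(t)^{-\frac\sigma{1-2\sigma}}\big).$$

(ii) If $K<1$, then $\dot x(t)\to0$ and $\nabla G(x(t))\to0$. In particular $x$ converges if the critical points of $G$ are isolated.
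\end{thrm}

\begin{proof}
Subtracting a constant from $G$, we may assume that $\cE_\infty=0$. If $\cE$ vanishes at a finite time, $x$ is constant from then on by (\ref{eq.energy}). So assume $\cE>0$.

Choose $\beta_0\in(K,1)$, with $\beta_0<1/2$ in case (i). Take $\eps\in(0,\frac15)$ so small that
\begin{equation}\label{eq.choice}
(1+K\eps)(1-\eps\kappa)^{\beta_0}\le1,\qquad\text{where }\kappa=\frac{1-5\eps}{(1+2\eps)(1+K\eps)}.
\end{equation}
Let $\theta$ be given by Proposition \ref{pr.kinetic}. Starting from a large $t_0$ with $\cE(t_0)\le1$, define
$$a_k=a(t_k),\quad t_{k+1}=t_k+\eps/a_k,\quad E_k=\cE(t_k),\quad D_k=E_k-E_{k+1}.$$
Let $Q_k$ be the mean of $|\dot x|^2$ on $[t_k,t_{k+1}]$. Then $t_k\to\infty$, and the hypothesis on $a$ and (\ref{eq.energy}) give
\begin{equation}\label{eq.step}
a_k\le(1+K\eps)a_{k+1},\qquad\eps Q_k\le(1+K\eps)D_k.
\end{equation}
For each $k$, at least one of the following holds:
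$$\text{(A)}\quad D_k\ge\eps\kappa E_k,\qquad\qquad\text{(B)}\quad E_k^{1-\theta}\le Ca_k\sqrt{D_k}.$$
Indeed, if (A) fails, then $E_{k+1}\ge(1-\eps)E_k$ and $(1+2\eps)Q_k\le(1-5\eps)E_k$. Inequality (\ref{eq.kinetic}) then yields $\eps E_k\le(\eps^{-2}+1)E_k^\theta a_k\sqrt{Q_k}$, and (B) follows from (\ref{eq.step}).

Let $\beta=\max(\beta_0,\frac12-\theta)$ and $q_k=E_k^\beta/a_k$. In case (A), (\ref{eq.choice}) and (\ref{eq.step}) give $q_{k+1}\le q_k$. In case (B), the bound $D_k\le E_k$ gives $q_k\le C$, and so $q_{k+1}\le(1+K\eps)C$. Thus $(q_k)$ is bounded, that is,
\begin{equation}\label{eq.Ea}
E_k^\beta\le Ca_k.
\end{equation}
Since $\beta<1$, it follows that
$$\int_{t_0}^\infty|\dot x|^2dt\le C\sum_k\frac{D_k}{a_k}\le C\sum_k(E_k-E_{k+1})E_k^{-\beta}<\infty.$$
As $\ddot x$ is bounded, $\dot x\to0$, and then $\nabla G(x)\to0$. The set of limit points of $x$ is connected, so (ii) is proved.

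In case (i) we have $\beta=\frac12-\sigma$ with $0<\sigma\le\theta$ and $\sigma<\frac12$. We claim that for every $k$
\begin{equation}\label{eq.loj}
E_k^{1-\sigma}\le Ca_k\sqrt{D_k}.
\end{equation}
In case (B) this is clear, and in case (A) it follows from (\ref{eq.Ea}). By (\ref{eq.step}), (\ref{eq.loj}) and concavity,
$$\int_{t_k}^{t_{k+1}}|\dot x|\,dt\le\frac{\eps\sqrt{Q_k}}{a_k}\le\frac{C\sqrt{D_k}}{a_k}\le CD_kE_k^{\sigma-1}\le C(E_k^\sigma-E_{k+1}^\sigma).$$
Hence $\int_{t_k}^\infty|\dot x|\le CE_k^\sigma$. So $x$ converges, and its limit is a critical point with $G(x_\infty)=\cE_\infty$ by (ii). Finally, (\ref{eq.loj}) and convexity give
$$\Phi(t_{k+1})-\Phi(t_k)\le Ca_k^{-2}\le CD_kE_k^{2\sigma-2}\le C(E_{k+1}^{2\sigma-1}-E_k^{2\sigma-1}).$$
Thus $\Phi(t_k)\le CE_k^{2\sigma-1}$. Since $\Phi(t_{k+1})\le C\Phi(t_k)$ by (\ref{eq.step}), the rates follow.
\end{proof}

\begin{crllr}
Let $G$ be subanalytic, and let $a(t)=c(t+1)^{-\gamma}$, where either $0\le\gamma<1$ and $c>0$, or $\gamma=1$ and $c>2$. Then every bounded solution of $(\cS)$ has finite length and converges to a critical point.
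\end{crllr}

\begin{rmrk}[Assumptions on the map $a$]
Only large times matter, so $a(t)=c/t$ is covered as well. For $c>2$ the energy gap is $O(t^{-2-\delta})$ for some $\delta>0$. The inequality $K<1/2$ cannot be weakened to $K\le1/2$, by Theorem \ref{th.poly_ex}. We do not claim that the differential inequality can be replaced by a pointwise lower bound on $a$.
\end{rmrk}

\section{The case of a Morse potential}\label{se.morse}
When the critical points are nondegenerate, analyticity is not needed, and the averaged gradient system $a(t)=1/t$ can be reached.

\begin{thrm}\label{th.morse}
Let $G$ be of class $C^3$ with nondegenerate critical points. Assume that $a(t)\ge1/(t+\beta)$ for some $\beta\ge0$ and all large $t$. Then every bounded solution of $(\cS)$ converges to a critical point, and $\cE(t)-\cE_\infty=O(1/t)$.
\end{thrm}

\begin{proof}
We may assume that $a(t)\ge1/t$ for large $t$ and that $\cE_\infty=0$. Let $B$ be a closed ball containing the trajectory, and let $Z$ be the finite set of critical points in $B$ at which $G=0$. Let $d=\dist(\cdot,Z)$, with $d=1$ if $Z$ is empty. For $x\in B$, $v\in\R^n$ and a $C^1$ field $V$, put
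$$E=\tfrac12|v|^2+G(x),\qquad N=d(x)^2+|v|^2,$$
$$\Theta_V=E-|v|^2+\langle DV(x)v,v\rangle-\langle\nabla G(x),V(x)\rangle.$$
We construct $V$, with $|V|\le Cd$, and $C_1,\kappa>0$ such that for small $E\ge0$
\begin{equation}\label{eq.theta}
\Theta_V\le CE^{3/2}\ \text{ if }N\le C_1E,\qquad\Theta_V\le-\kappa N\ \text{ if }N>C_1E.
\end{equation}

Take a point of $Z$ as the origin, and write $G=G_+-G_-+O(|x|^3)$. Here $G_+$ and $G_-$ are the nonnegative quadratic forms attached to the positive and negative spectral subspaces of the Hessian. Let $P_+$ be the orthogonal projection onto the first subspace. The field $V_1=\frac12P_+x$ satisfies $\Theta_{V_1}\le-G_-+C|x|^3$. From $\frac12|v|^2+G_+=E+G_-+O(|x|^3)$ we get $N\le\frac12C_1(E+G_-)$ near the origin, for some $C_1$. If $N>C_1E$, this gives $G_-\ge N/C_1$. Hence $V_1$ satisfies (\ref{eq.theta}) on a small ball $|x|\le r$.

Next let $V_2=\eps\nabla G$, where $\eps|D^2G|\le\frac12$ on $B$. Then
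$$\Theta_{V_2}\le E-\tfrac12|v|^2-\eps|\nabla G|^2.$$
After decreasing $r$ and $\kappa$, this is at most $E-2\kappa N$ for $|x|\le r$. Off the balls of radius $r$ around $Z$, it is bounded above by a negative constant for small $E$, by compactness.

Given $\eta>0$, choose a cutoff $\chi$ supported in these balls, equal to $1$ near $Z$, with $d\,|\nabla\chi|\le\eta$; a function of $\log d$ will do. Let $V=\chi V_1+(1-\chi)V_2$. Where $\chi<1$, $N$ is bounded below, so $N>C_1E$ and $\kappa N\ge E$ for small $E$. Also
$$\Theta_V\le\chi\Theta_{V_1}+(1-\chi)\Theta_{V_2}+C\eta|v|^2,$$
and the last term is absent where $\chi=1$. For small $\eta$ this gives (\ref{eq.theta}), with a smaller $\kappa$.

Now let $\cL=t\cE+\langle\dot x,V(x)\rangle$. Write $a=\frac1t+\frac{ta-1}t$ and use that $a$ is bounded. We get
$$\dot\cL=\Theta_V-(ta-1)|\dot x|^2-a\langle\dot x,V\rangle\le\Theta_V+\frac{|\dot x||V|}t+\frac{ta-1}{4t^2}|V|^2\le\Theta_V+\frac{CN}t.$$
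Since $\langle\dot x,V\rangle$ is bounded, (\ref{eq.theta}) yields, for $t_0$ large,
$$t\cE(t)+\frac\kappa2\int_{t_0}^t(N-C_1\cE)_+\,ds\le C(t_0)+C\int_{t_0}^t\Big(\cE^{1/2}+\frac1s\Big)\cE\,ds.$$
We may assume that $C(\cE^{1/2}+1/s)\le1/4$ for $s\ge t_0$. Gronwall's lemma gives $\cE=O(t^{-3/4})$, and so the right side is bounded. Hence $\cE=O(1/t)$, and $(N-C_1\cE)_+$ is integrable. This function is Lipschitz in $t$, so $N\to0$. Therefore $x$ converges to a point of $Z$.
\end{proof}

The extension of \cite[Theorem 6.2]{CEG} to all dimensions now follows from the usual stable manifold argument; compare \cite{GM} for constant damping.

\begin{thrm}\label{th.generic}
Under the assumptions of Theorem \ref{th.morse}, let $G$ be coercive. The initial data whose solution converges to a local minimum form an open dense set of full measure.
\end{thrm}

\begin{proof}
All solutions are bounded, so they converge, with $\dot x\to0$. Let $z$ be a local minimum. For small $\delta>0$, the component of $\{\frac12|v|^2+G(x)<G(z)+\delta\}$ containing $(z,0)$ is open and forward invariant, and its closure contains no other equilibrium. This proves openness.

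If $z$ is any other critical point, the matrix
$$A=\begin{pmatrix}0&I\\-D^2G(z)&-a(\infty)I\end{pmatrix}$$
has an eigenvector $e$ with a positive eigenvalue. Choose $\mu>0$ below this eigenvalue and different from the real parts of all eigenvalues. By Lyapunov's inertia theorem there is a symmetric matrix $Q$ with $Q(A-\mu)+(A-\mu)^\top Q>0$. In particular $\langle Qe,e\rangle>0$.

Let $S_T$ be the closed set of states at time $T$ whose solution stays forever in a fixed small closed ball around $(z,0)$. For $T$ large, the difference $w$ of two such solutions in phase space solves a small perturbation of $\dot w=Aw$. Hence $\frac d{dt}\langle Qw,w\rangle\ge2\mu\langle Qw,w\rangle$. As $w$ is bounded, $w(T)$ is not a nonzero multiple of $e$. So $S_T$ is a null set, by Fubini's theorem. The flow maps are diffeomorphisms, and countably many pairs $(z,T)$ account for all the exceptional data.
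\end{proof}

\section{Non-convergent trajectories}\label{se.ex}
In this section $a(t)=c/t$. Restricting to $t\ge1$ and shifting time gives examples for $a(t)=c/(t+1)$. Both constructions use a solution that rests forever at an unstable position. Nearby solutions leave it after an arbitrarily long delay, and the delay lets us choose the phase of a transverse oscillation.

\subsection{A Morse potential}
\begin{thrm}\label{th.morse_ex}
There is a coercive potential $G\in C^\infty(\R^2)$ with exactly three critical points, all nondegenerate and at distinct levels, with the following property. For every $c\in(0,1)$, some solution starting at rest at $t=0$ does not converge, and its distance to the critical set does not tend to $0$.
\end{thrm}

\begin{proof}
Let $U\in C^\infty(\R)$ be coercive and equal to $-x^2/2$ on $[-1,1]$. Assume that its only other critical points are two nondegenerate minima at different levels. Let $x_h>0$ be the even solution of $\ddot x+U'(x)=0$ that is homoclinic to $0$, and define $L>0$ by $x_h(\pm L)=1$. Choose a smooth $g\ge0$, supported in $x>1$, such that $g(x_h(t))$ is not identically zero and vanishes for $|t|\ge\pi/4$. Set
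$$G(x,y)=U(x)+\tfrac12(1+\eps g(x))y^2,\qquad e=\tfrac12(y^2+\dot y^2).$$

For the linear equation $\ddot y+(1+\eps g(x_h(t)))y=0$, the ratio $e(L)/e(-L)$ is a continuous periodic function $F(\alpha)$ of the polar angle $\alpha$ of $(\dot y,y)$ at time $-L$. We have $\dot e=-\eps g(x_h)y\dot y$. For $y=\sin(t\pm\pi/4)+O(\eps)$ this gives
$$e(L)-e(-L)=\mp\frac\eps2\int g(x_h(t))\cos2t\,dt+O(\eps^2).$$
Fix $\eps>0$ so small that $F-1$ takes both signs.

In the strip $|x|\le1$ the system $(\cS)$ decouples, and $x=Ax_++Bx_-$ with the functions $x_\pm$ of the appendix. Consider a continuous family of solutions indexed by $\sigma$ in a compact interval, all of which lie in $0\le x<1$ at a common time, with $e>0$. Call it {\em admissible} if $A=0$ at one endpoint $\sigma_*$ and $A>0$ elsewhere. The solutions starting at rest from $(\sigma,1)$, $0\le\sigma\le\frac12$, form such a family.

Given an admissible family, let $\sigma\to\sigma_*$. The solution leaves the strip through $x=1$ at a time $T(\sigma)\to\infty$. By the appendix,
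$$\dot x(T)=1+O(1/T),\qquad e(T)=(e_*+o(1))T^{-c},$$
with $e_*>0$. The time $T(\sigma)$ and the polar angle $\alpha(\sigma)$ of $(\dot y,y)$ at that time are continuous, and $\alpha(\sigma)\to\infty$.

By continuous dependence, $x$ then follows a translate of $x_h$. It returns transversally to $x=1$ at a time $T'=T+2L+o(1)$, and $e(T')=(F(\alpha)+o(1))e(T)$. At both times $\cE=\frac12(\dot x^2-1)+e$, and the energy lost in between is $O(1/T)=o(T^{-c})$. Therefore
$$\dot x(T')=-1+e_*T^{-c}(F(\alpha)-1+o(1)).$$
The new coefficient $A$ is continuous in $\sigma$ and has the sign of
$$\dot x(T')-\frac{\dot x_-(T')}{x_-(T')}=e_*T^{-c}(F(\alpha)-1+o(1)).$$
So it takes both signs arbitrarily near $\sigma_*$. A short interval with one endpoint at a zero of $A$, on which $A>0$ otherwise, is a new admissible family. All its members have made one more loop, as late as we wish.

Iterating, we obtain nested compact intervals. A common point gives a solution that makes infinitely many loops.
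\end{proof}

\subsection{A polynomial potential}
Let $\omega(s)=s-s^2/100$, $\omega_1(x)=|\omega(1-x)|$ and $\omega_2(x)=|\omega(1+x)|$. On $\R^3$, consider the polynomial
\begin{equation}\label{eq.poly}
G(x,y_1,y_2)=\tfrac12\omega_1(x)^2y_1^2+\tfrac12\omega_2(x)^2y_2^2.
\end{equation}

\begin{thrm}\label{th.poly_ex}
For every $c\in(0,2]$ there is a polynomial potential for which $(\cS)$ has a bounded solution on $[1,\infty)$ with no limit. For $1<c\le2$ one can take (\ref{eq.poly}).
\end{thrm}

For $c\le1$, take $G(x)=(|x|^2-1)^2$ on $\R^2$, and start on the unit circle with a small tangential velocity. The solution stays in an annulus. Its polar angle $\vartheta$ satisfies $t^c|x|^2\dot\vartheta={\rm const}\ne0$, so it is unbounded.

From now on $1<c\le2$ and $G$ is given by (\ref{eq.poly}). Since $G\ge0$, solutions extend to all of $[1,\infty)$. We only use the range $|x|\le2$. There $\omega_1$ vanishes only at $1$, $\omega_2$ vanishes only at $-1$, and $0.94\le|\partial_x\omega_i|\le1.02$ away from these points. The functions $Y_i=t^{c/2}y_i$ satisfy
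\begin{equation}\label{eq.Y}
\ddot Y_i+(\omega_i^2+q)Y_i=0,\qquad q=\frac{c(2-c)}{4t^2}.
\end{equation}
Where $\omega_i\ne0$, define the {\em action} $J_i$ and the phase $\phi_i$ by
$$(\dot Y_i,\omega_iY_i)=\sqrt{2J_i\omega_i}\,(\cos\phi_i,\sin\phi_i).$$
Introduce the {\em slow time} $\tau$ by $d\tau=t^{-c/2}dt$, and write $x'=dx/d\tau$. Then
\begin{equation}\label{eq.slow}
x''+\tfrac c2t^{c/2-1}x'=-\sum_i\omega_iY_i^2\,\partial_x\omega_i=-\sum_iJ_i(1-\cos2\phi_i)\,\partial_x\omega_i.
\end{equation}
With $b=1$ if $c=2$ and $b=0$ otherwise, the averaged equation is
\begin{equation}\label{eq.avg}
x''+bx'=-J_1\partial_x\omega_1-J_2\partial_x\omega_2,\qquad J_1,J_2\text{ constant}.
\end{equation}
On $(-1,1)$ its right side equals $\kappa(x-h)$, where
$$\kappa=\frac{J_1+J_2}{50},\qquad h=49\,\frac{J_2-J_1}{J_1+J_2}.$$
So it is a linear saddle there. Its characteristic roots are $\mu>0$ and $-\nu=-\mu-b$, with $\mu\le\sqrt\kappa\le\nu$. The coordinate
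$$\xi=x'+\nu(x-h)$$
satisfies $\xi'=\mu\xi$ along (\ref{eq.avg}).

If $x(T)=1$ and $\dot x(T)\ne0$, the {\em crossing angle} $\alpha$ is the polar angle of the vector $(|\dot x|^{-1/2}\dot Y_1,Y_1)$ at time $T$. In the next lemma, $F$ is the continuous $\pi$-periodic function of the appendix. Its range is $[1/\lambda,\lambda]$, where $\lambda=3+2\sqrt2$.

\begin{lmm}\label{le.avg}
Fix $M\ge1$ and a compact interval $\Delta\subset(-1,1)$. Consider solutions with $x\in\Delta$, $|x'|\le M$ and $1/M\le J_i\le M$ at time $s$. The following hold uniformly as $s\to\infty$.

(i) As long as $x$ stays in $\Delta$, however long that is, $x'$ is bounded, $J_i=J_i(s)+o(1)$ and $y_i=o(1)$. The polar angle of $(\dot Y_1,Y_1)$ increases by $\int\omega_1dt+O(1+\int t^{-c/2}dt)$.

(ii) On a slow time interval of length at most $M$, $(x,x')$ is within $o(1)$ of the solution of (\ref{eq.avg}) with the same data, in which $J_1$ is multiplied by $F(\alpha)$ at each crossing of $x=1$. Here $\alpha$ is the crossing angle of the true solution. We assume that the averaged solution stays in $[-1+1/M,3/2]$ and meets $x=1$ only with speed at least $1/M$. Away from the crossings the actions also agree up to $o(1)$. Moreover $y_i=o(1)$, and the polar angle of $(\dot Y_1,Y_1)$ increases by $\int\omega_1dt+O(\log s)$.
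\end{lmm}

\begin{proof}
Drop the index $i$ and write $\omega$ for $\omega_i(x(t))$. Where $\omega\ne0$, (\ref{eq.Y}) gives
$$\frac{\dot J}J=-\frac{\dot\omega}\omega\cos2\phi-\frac q\omega\sin2\phi,\qquad\dot\phi=\omega+\frac{\dot\omega}{2\omega}\sin2\phi+\frac q\omega\sin^2\phi.$$
While $|x'|,|x''|\le M'$, we have $|\dot\omega|\le Ct^{-c/2}$ and $|\ddot\omega|+q\le Ct^{-c}$. Consequently
\begin{equation}\label{eq.adiab}
\left|\frac d{dt}\Big(\log J+\frac{\dot\omega}{2\omega^2}\sin2\phi\Big)\right|\le\frac{Ct^{-c}}{\omega^3},\qquad|\dot\phi-\omega|\le\frac{Ct^{-c/2}}\omega.
\end{equation}

(i) As long as $J_i\le2M$, the right side of (\ref{eq.slow}) is bounded. Since $x$ is confined, $x'$ and $x''$ are then bounded too. As $c>1$, (\ref{eq.adiab}) shows that $\log J_i$ varies by $O(s^{1-c})$. So the bound $2M$ is never reached. The polar angle of $(\dot Y_1,Y_1)$ lies in the same quadrant as $\phi_1$, so the last assertion also follows from (\ref{eq.adiab}).

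(ii) Where both $\omega_i$ are bounded below, the same estimates apply, and $d\phi_i/d\tau=t^{c/2}\omega_i+O(1)$. An integration by parts shows that the terms $\cos2\phi_i$ contribute $o(1)$ to the integral of (\ref{eq.slow}). Gronwall's lemma then gives the approximation.

Now let $x(T)=1$, and suppose that $1/(2M)\le|x'|\le M'$ and $|x''|\le M'$ on a short fixed slow time interval around $T$. Put
$$\rho=|\dot x(T)|^{1/2},\qquad\zeta=\rho(t-T),\qquad\eta(\zeta)=\rho^{1/2}Y_1(t).$$
On this interval $\omega_1\asymp\rho|\zeta|$ and $t^{-c}\asymp\rho^4$. By (\ref{eq.adiab}), $\log J_1$ varies by $O(R^{-2})$ on each side of the zone $|\zeta|\le R$. Inside the zone, the coefficient of (\ref{eq.Y}) converges uniformly after rescaling, and the limit equation is
$$\eta_{\zeta\zeta}+\zeta^2\eta=0.$$
At $\zeta=\pm R$ we have $J_1=(1+o(1))(\eta_\zeta^2+\zeta^2\eta^2)/(2|\zeta|)$.

Let $s\to\infty$ and then $R\to\infty$. The appendix shows that the ratio of the outgoing action to the incoming action $J_1^-$ is $F(\alpha)+o(1)$. It also shows that throughout the interval
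$$\omega_1Y_1^2\le C_0J_1^-,\qquad y_1^2=O(t^{-c}/\rho)=o(1),$$
where $C_0$ is an absolute constant. The zone $|\zeta|\le1$ adds $O(1)$ to the polar angle. Outside it, the error given by (\ref{eq.adiab}) is $O(\log s)$.

It remains to justify the assumed bounds. The argument just given uses only the linear equation (\ref{eq.Y}), so it applies to any function $x$ that obeys them. Since $C_0$ does not depend on $M'$, we may choose $M'$ larger than the bound on $|x''|$ that results from (\ref{eq.slow}). Then choose the interval so short that $x'$ changes little on it. If $|x''|$ reached $M'$, we could continue $x$ affinely in $\tau$ from the first such time and obtain a contradiction. Finally, as the force is bounded, an arbitrarily short interval around a crossing contributes arbitrarily little to $(x,x')$. This completes the proof.
\end{proof}

\begin{definition}
A continuous family of solutions, indexed by a compact interval with a distinguished endpoint $\sigma_*$, is a {\em departure toward $\pm1$} if there are a time $s$ and an interval $\Delta=[-1+\delta,1-\delta]$ such that:

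(a) for $\sigma_*$, $x(t)$ is interior to $\Delta$ for all $t\ge s$, $x'$ is bounded, $J_i\to J_i^*>0$, and $x$ tends to $h^*=h(J_1^*,J_2^*)$, which is interior to $\Delta$;

(b) every other solution is interior to $\Delta$ at time $s$, and later leaves the interior, first through the endpoint $\pm(1-\delta)$.
\end{definition}

\begin{lmm}\label{le.station}
Given $\delta\in(0,\frac14)$ and $M\ge1$, for every small $\eps>0$ there is $s_0$ with the following property. Consider a continuous family of solutions on a compact interval, and continuous times $s(\sigma)\ge s_0$ at which
$$1/M\le J_i\le M,\qquad|x|,|h|\le1-3\delta,\qquad|\xi|\le\eps.$$
Assume that $\xi=-\eps$ at one endpoint and $\xi=\eps$ at the other. Then the family contains a departure toward $1$ and a departure toward $-1$.
\end{lmm}

\begin{proof}
In the definition of $\xi$, freeze $h$ and $\nu$ at their values at time $s(\sigma)$. Since $x'=-\nu(x-h)+\xi$, we have $|x|\le1-2\delta$ as long as $|\xi|\le2\eps$, if $\eps$ is small. Let $\Delta=[-1+\delta,1-\delta]$. By Lemma \ref{le.avg}(i), the actions change by $o(1)$ while $x\in\Delta$.

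Suppose that $\pm\xi$ reaches $\eps$. From then on $\pm\xi$ grows exponentially along (\ref{eq.avg}). The averaged solution passes $\pm(1-\delta/2)$ in bounded slow time, without approaching the other end of $\Delta$. By Lemma \ref{le.avg}(ii), if $s_0$ is large, the true solution exceeds the level $\pm\xi=\eps$ and leaves $\Delta$ through $\pm(1-\delta)$.

Let $\Sigma_\pm$ be the set of $\sigma$ for which $\pm\xi>\eps$ at some time before $|\xi|$ reaches $2\eps$. These two sets are open and disjoint, and each contains an endpoint of the interval. Take the component of $\Sigma_\pm$ that contains this endpoint, and let $\sigma_*$ be its other end. Then $\sigma_*$ lies in neither set, so its solution satisfies $|\xi|\le\eps$ and $|x|\le1-2\delta$ forever.

Lemma \ref{le.avg}(i), applied at later and later times, shows that the actions of this solution have positive limits. By part (ii), every limit of its slow time translates is a bounded solution of the linear saddle on the whole line. Such a solution is constant, so $x\to h^*$. A short interval of parameters ending at $\sigma_*$ is the required departure.
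\end{proof}

\begin{proof}[Proof of Theorem \ref{th.poly_ex} for $1<c\le2$]
Apply Lemma \ref{le.station} to the data $x=0$, $x'=\sigma\in[-\eps,\eps]$, $J_1=J_2=1$, $\phi_1=\phi_2=0$ at a large time. This gives a departure toward $1$. We show that every departure toward $1$ contains a departure toward $-1$, all of whose members cross $x=1$ in between, as late as we wish. Limits below are taken as $\sigma\to\sigma_*$, and stars mark quantities computed from $J_1^*$ and $J_2^*$.

\smallskip
{\em Step 1: the two crossings.} The exit time from $\Delta$ tends to infinity. By Lemma \ref{le.avg}(i) and continuous dependence, the actions at that time tend to $J_i^*$. After translation in slow time, $x$ converges to the only solution of (\ref{eq.avg}) that stays in $\Delta$ in the past and then exits to the right. This is $h^*+(1-h^*)e^{\mu^*\tau}$. So $x$ reaches $1$ at a time $T_1(\sigma)$, with $x'\to v=\mu^*(1-h^*)$.

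Since $|h^*|<1$, we have $48/50<J_1^*/J_2^*<50/48$, and $v^2\le4\kappa^*\le0.17J_2^*$. For $x>1$ the restoring force in (\ref{eq.avg}) is at least $0.94J_2^*$. Whatever the factor $F_1\in[1/\lambda,\lambda]$ applied to $J_1^*$, the averaged solution therefore stays below $1.1$. It returns to $1$ with a speed $v_1\in(0,v]$ that depends continuously on $F_1$. Hence the true solution crosses $x=1$ a second time, at a time $T_2(\sigma)$. Both crossings are transversal, so $T_1$ and $T_2$ are continuous near $\sigma_*$.

\smallskip
{\em Step 2: choice of both angles.} The vector $(\dot Y_1,Y_1)$ never vanishes, so it has a polar angle that is continuous in $(t,\sigma)$. Choose the crossing angles $\alpha_1(\sigma)$ and $\alpha_2(\sigma)$ in the same quadrant as this angle. They are then continuous real functions. By Lemma \ref{le.avg},
\begin{equation}\label{eq.angles}
\alpha_1=(\bar\omega+o(1))T_1,\qquad\alpha_2-\alpha_1=T_1^{c/2}\big(\Theta(F(\alpha_1))+o(1)\big).
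\end{equation}
If $c=2$, then $\bar\omega=\int_{-\infty}^0\omega_1(h^*+(1-h^*)e^{\mu^*\tau})e^\tau d\tau$. If $c<2$, then $\bar\omega=\omega_1(h^*)$, because $x$ is close to $h^*$ except during a time $o(T_1)$. In both cases $\bar\omega>0$. The function $\Theta$ is given by
$$\Theta(F_1)=\int\omega_1(x(\tau))e^{b\tau}d\tau,$$
taken over the averaged excursion into $x>1$ that starts at $\tau=0$.

On that excursion the restoring force is at most $1.6J_2^*$ if $F_1=\frac12$, and at least $2.7J_2^*$ if $F_1=2$. Integrating (\ref{eq.avg}) twice shows that the second excursion lies below the first and ends earlier. Thus $\Theta(2)<\Theta(\frac12)$.

As $\alpha_1\to\infty$, there are compact intervals $I_k$ tending to $\sigma_*$ on which $\alpha_1=k\pi+O(1)$ and $\frac12\le F(\alpha_1)\le2$, with the values $\frac12$ and $2$ at the endpoints. On $I_k$ we have $T_1\sim k\pi/\bar\omega$. By (\ref{eq.angles}), the values of $\alpha_2$ at the two endpoints differ by an amount that tends to infinity with $k$. So for large $k$, $F(\alpha_2)$ takes both values $\lambda$ and $1/\lambda$ on $I_k$. Since $\lambda>4$, the product $f=F(\alpha_1)F(\alpha_2)$ takes a value below $\frac12$ and a value above $2$.

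\smallskip
{\em Step 3: the new departure.} Just after the second crossing, the averaged solution has actions $(fJ_1^*,J_2^*)$, and $\xi=-v_1+\nu(1-h)$.
\begin{itemize}
\item If $f\le\frac12$, then $h>1$, so $\xi<0$.
\item If $f>1$, then $h<h^*$ and $\nu\ge\sqrt\kappa>\mu^*$, so $\xi>v-v_1\ge0$.
\end{itemize}
In particular, $\xi=0$ implies $h^*\le h<1$.

Let these averaged solutions run for a short fixed slow time $\tau_0$, so that they all lie in $-1<x<1$. The sign of $\xi$ is unchanged. The resulting states depend continuously on the two factors, which range over $[\frac12,2]\times[1/\lambda,\lambda]$. By compactness there is $\delta>0$ such that, for all small $\eps$, $|\xi|\le2\eps$ implies $|x|,|h|\le1-4\delta$ for these states. Also $\xi<-2\eps$ when $f\le\frac12$, and $\xi>2\eps$ when $f\ge2$.

Let $s(\sigma)$ be the time that follows $T_2(\sigma)$ by the slow time $\tau_0$. By Lemma \ref{le.avg}(ii) and Step 2, for $k$ large some subinterval of $I_k$ satisfies the hypotheses of Lemma \ref{le.station}. It contains a departure toward $-1$, as required.

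\smallskip
By the symmetry $(x,y_1,y_2)\mapsto(-x,y_2,y_1)$, we may iterate and obtain nested compact intervals of parameters. A common point gives a solution that visits both $x=1$ and $x=-1$ at arbitrarily large times. If each stage is started late enough, Lemma \ref{le.avg} gives $|x|\le2$ and $|y_i|\le1$ from the initial time on. This solution is bounded and has no limit.
\end{proof}

\section*{Appendix: Special Cases}
We use the standard asymptotic expansions of the Bessel functions ${\rm J}$, ${\rm I}$, ${\rm K}$ \cite[Chapter 9]{AS}; compare \cite[Appendix B]{CEG}.

Each nonzero solution of $\ddot y+\frac ct\dot y+y=0$ satisfies
$$(\dot y,y)=Rt^{-c/2}\big(\cos(t+\varphi),\sin(t+\varphi)\big)+O(t^{-c/2-1}).$$
The constants $R>0$ and $\varphi$ depend continuously on the solution, and the error is locally uniform. In particular, the length is finite exactly when $c>2$.

The equation $\ddot x+\frac ct\dot x-x=0$ has the positive solutions
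$$x_+=t^{\frac{1-c}2}{\rm I}_{\frac{c-1}2}(t),\qquad x_-=t^{\frac{1-c}2}{\rm K}_{\frac{c-1}2}(t).$$
The first starts at rest and increases, and the second decreases. As $t\to\infty$, $x_\pm\asymp t^{-c/2}e^{\pm t}$ and $\dot x_\pm/x_\pm=\pm1+O(1/t)$.

The equation $\eta_{\zeta\zeta}+\zeta^2\eta=0$ has an even solution $\eta_1$ and an odd solution $\eta_2$. For $\zeta>0$ they are $\sqrt\zeta\,{\rm J}_{-1/4}(\zeta^2/2)$ and $\sqrt\zeta\,{\rm J}_{1/4}(\zeta^2/2)$. As $\zeta\to+\infty$,
$$\eta_1=\frac2{\sqrt{\pi\zeta}}\Big(\cos\big(\tfrac{\zeta^2}2-\tfrac\pi8\big)+o(1)\Big),\qquad\eta_2=\frac2{\sqrt{\pi\zeta}}\Big(\cos\big(\tfrac{\zeta^2}2-\tfrac{3\pi}8\big)+o(1)\Big),$$
with the corresponding formulas for the derivatives. For $\eta=u\eta_1+w\eta_2$ it follows that
$$\lim_{\zeta\to\pm\infty}\frac{\eta_\zeta^2+\zeta^2\eta^2}{2|\zeta|}=\frac2\pi\big(u^2+w^2\pm\sqrt2\,uw\big).$$
The ratio of the limit at $+\infty$ to the limit at $-\infty$ is a continuous $\pi$-periodic function $F(\alpha)$ of the polar angle $\alpha$ of $(\eta_\zeta(0),\eta(0))$. Its range is $[1/\lambda,\lambda]$, with $\lambda=(2+\sqrt2)/(2-\sqrt2)=3+2\sqrt2$. Moreover $(1+|\zeta|)\eta^2$ is bounded by an absolute constant times either limit.

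\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun, {\em Handbook of Mathematical Functions}, Dover, 1972.
\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, {\em Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.
\bibitem{ACPR} H. Attouch, Z. Chbani, J. Peypouquet and P. Redont, Fast convergence of inertial dynamics and algorithms with asymptotic vanishing viscosity, {\em Math. Program.} 168 (2018), 123--175.
\bibitem{ADR} J.-F. Aujol, C. Dossal and A. Rondepierre, Optimal convergence rates for Nesterov acceleration, {\em SIAM J. Optim.} 29 (2019), 3131--3153.
\bibitem{Bal} M. Balti, Asymptotic behavior for second-order differential equations with nonlinear slowly time-decaying damping and integrable source, {\em Electron. J. Differential Equations} 2015, no. 302.
\bibitem{BBHS} A. Barakat, P. Bianchi, W. Hachem and Sh. Schechtman, Stochastic optimization with momentum: convergence, fluctuations, and traps avoidance, arXiv:2012.04002.
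\bibitem{BBJ} P. B\'egout, J. Bolte and M. A. Jendoubi, On damped second-order gradient systems, {\em J. Differential Equations} 259 (2015), 3115--3143.
\bibitem{BL} J. Bochnak and S. \L ojasiewicz, A converse of the Kuiper--Kuo theorem, Lecture Notes in Math. 192, Springer, 1971, 254--261.
\bibitem{BFN} R. I. Bo\c t, J. Fadili and D.-K. Nguyen, The iterates of Nesterov's accelerated algorithm converge in the critical regimes, arXiv:2510.22715.
\bibitem{CEG} A. Cabot, H. Engler and S. Gadat, On the long time behavior of second order differential equations with asymptotically small dissipation, {\em Trans. Amer. Math. Soc.} 361 (2009), 5983--6017. Statements are numbered as in arXiv:0710.1107.
\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, {\em Duke Math. J.} 84 (1996), 497--540.
\bibitem{FS} C. Fefferman and P. Shvartsman, Sharp finiteness principles for Lipschitz selections, {\em Geom. Funct. Anal.} 28 (2018), 1641--1705.
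\bibitem{GM} X. Goudou and J. Munier, The gradient and heavy ball with friction dynamical systems: the quasiconvex case, {\em Math. Program.} 116 (2009), 173--191.
\bibitem{HJ1} A. Haraux and M. A. Jendoubi, Convergence of solutions of second-order gradient-like systems with analytic nonlinearities, {\em J. Differential Equations} 144 (1998), 313--320.
\bibitem{HJ2} A. Haraux and M. A. Jendoubi, Asymptotics for a second order differential equation with a linear, slowly time-decaying damping term, {\em Evol. Equ. Control Theory} 2 (2013), 461--470.
\bibitem{JR} U. Jang and E. K. Ryu, Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof, arXiv:2510.23513.
\bibitem{Ler} L. M. Lerman, Hamiltonian systems with loops of a separatrix of a saddle-center, {\em Selecta Math. Soviet.} 10 (1991), 297--306.
\bibitem{May} R. May, Asymptotic for a second-order evolution equation with convex potential and vanishing damping term, {\em Turkish J. Math.} 41 (2017), 681--685.
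\bibitem{MHO} A. Mielke, P. Holmes and O. O'Reilly, Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center, {\em J. Dynam. Differential Equations} 4 (1992), 95--126.
\bibitem{Mor} P. Morteza, The sharp damping threshold for point convergence of Nesterov flow, arXiv:2612.10225.
\bibitem{Mos} T. Mostowski, Lipschitz equisingularity, {\em Dissertationes Math.} 243 (1985).
\bibitem{NV} N. Nguyen and G. Valette, Lipschitz stratifications in o-minimal structures, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 399--421.
\bibitem{P1} A. Parusi\'nski, Lipschitz properties of semi-analytic sets, {\em Ann. Inst. Fourier} 38 (1988), 189--213.
\bibitem{P2} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 27 (1994), 661--696.
\bibitem{Ryu} E. K. Ryu, Nesterov flow may travel infinitely long to converge to a minimizer, arXiv:2604.06651.
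\bibitem{SBC} W. Su, S. Boyd and E. J. Cand\`es, A differential equation for modeling Nesterov's accelerated gradient method: theory and insights, {\em J. Mach. Learn. Res.} 17 (2016), no. 153.
\end{thebibliography}

\end{document}
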